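\documentclass{amsart}
\usepackage{amssymb, amsmath, mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}
\title{On an Inequality of V. I. Paulsen and the constant $\alpha(\ell^1(n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha_n=\alpha(\ell^1(n))$ denote the supremum of the completely bounded norms of the contractive linear maps from $\ell^\infty(n)$ into the operators on a Hilbert space. The inequality
\[\sqrt{n/2}\leq \alpha_n\leq \sqrt{n-1},\qquad n\geq 2,\]
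is due to Paulsen. We close the gap of $\sqrt2$ between its two sides by proving that $0\leq \alpha_n^2-n/2<1/3.$ More generally, consider a $C^*$-algebra of finite dimension $N$ whose largest simple summand is $M_k.$ We show that the square of the corresponding constant lies between $N/2$ and $(N+k^2)/2.$ As applications, we obtain the sharp asymptotics of the constant in the von Neumann inequality for matrix polynomials of degree one, and of the radius up to which all Parrott tuples have a commuting unitary dilation. We also exhibit three $9\times 9$ unitary matrices which show that $\alpha_3>\sqrt{3/2}.$ Thus the lower bound of Paulsen is asymptotically sharp, but is not an identity.
\end{abstract}

\maketitle

\section{Introduction}
Let $M_k$ denote the algebra of $k\times k$ complex matrices, $\mathcal B(\h)$ the algebra of bounded operators on a complex Hilbert space $\h,$ and $\T$ the unit circle. We write $\ell^p(n)$ for $\C^n$ with the $p$-norm. If $\phi$ is a linear map from a subspace of a $C^*$-algebra into $\mathcal B(\h),$ its completely bounded norm is
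\[\|\phi\|_{\cb}=\sup_{m\geq 1}\|\phi\otimes \mathrm{id}_{M_m}\|.\]
By the dilation theorems of Sz.-Nagy and Ando \cite{Ando}, the von Neumann inequality for one contraction, or for two commuting contractions, remains true for polynomials with matrix coefficients. Parrott \cite{Parrott} found three commuting contractions which satisfy the scalar inequality and have no commuting unitary dilation. His example rests on the existence of contractive maps on $\ell^\infty(3)$ which are not completely contractive. Paulsen \cite{P92} introduced a constant which measures this phenomenon.

\begin{defi}[Paulsen Constant]
For $n\geq1,$ let $\alpha_n$ be the least constant such that
\begin{equation}\label{alpha}
\Big\|\sum_{j=1}^nA_j\otimes B_j\Big\|\leq \alpha_n\sup_{z\in\T^n}\Big\|\sum_{j=1}^nz_jA_j\Big\|
\end{equation}
for all operators $A_1,\ldots,A_n$ on one Hilbert space and all contractions $B_1,\ldots,B_n$ on another.
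\end{defi}

Compression to finite dimensional subspaces shows that it is enough to test \eqref{alpha} on matrices. Hence $\alpha_n$ is the supremum of $\|\phi\|_{\cb}$ over all contractive maps $\phi:\ell^\infty(n)\to\mathcal B(\h).$ It is also the completely bounded norm of the identity from the minimal to the maximal operator space structure on $\ell^1(n),$ usually denoted by $\alpha(\ell^1(n)).$ The best general estimate known to us is
\begin{equation}\label{Paulsen}
\sqrt{n/2}\leq \alpha_n\leq \sqrt{n-1},\qquad n\geq 2,
\end{equation}
see \cite{P92,P96}. Background may be found in \cite[Chapter 14]{PBook} and \cite[Chapter 3]{Pisier}. We call \eqref{Paulsen} the Paulsen inequality. It gives $\alpha_2=1,$ but for large $n$ it determines $\alpha_n$ only up to a factor $\sqrt2.$ In particular, it leaves open whether $\alpha_n/\sqrt n$ converges, and whether the left-hand side is the true value.

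In this paper, we answer both questions. We prove that
\begin{equation}\label{New}
\alpha_n^2\leq\frac{1+\sqrt{n^2-n+1}}{2}.
\end{equation}
This improves \eqref{Paulsen} for every $n\geq3$ and shows that $\alpha_n-\sqrt{n/2}\to0.$ On the other hand, we prove that $\alpha_3>\sqrt{3/2}.$ We do not find the exact value of $\alpha_n$ for any $n\geq 3.$

The proof of \eqref{New} does not use the commutativity of $\ell^\infty(n),$ so we work with the following more general quantity.

\begin{defi}
For a finite dimensional $C^*$-algebra $\A,$ let
\[\beta(\A)=\sup\big\{\|\phi\|_{\cb}:\ \phi:\A\to\mathcal B(\h)\text{ linear},\ \|\phi\|\leq1\big\},\]
where $\h$ is arbitrary. Thus $\beta(\ell^\infty(n))=\alpha_n.$
\end{defi}

In Section \ref{Upper}, we show that $N/2\leq\beta(\A)^2\leq (N+k^2)/2,$ where $N=\dim\A$ and $M_k$ is the largest simple summand of $\A.$ Consequently $\beta(\A)\sim\sqrt{N/2}$ whenever $k^2/N\to0.$ The upper bound comes from positivity. If $\phi$ is contractive and $x$ is unitary, then $\phi(x)^*\phi(x)$ lies between $0$ and $I,$ so its variance is at most $1/4.$ This amounts to comparing second and fourth moments of a random sum of operators, a device familiar from the work of Haagerup \cite{H85} and of Haagerup and Musat \cite{HM}. The lower bound combines the anticommuting matrices behind \eqref{Paulsen} with the transpose map, whose completely bounded norm was computed by Tomiyama \cite{Tom}.

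In Section \ref{Examples}, we return to commuting contractions and the operators of Parrott. We then give the example for $n=3.$

\section{Improvement of the Upper Bound in the Paulsen inequality}\label{Upper}
Throughout this section, $\A=M_{k_1}\oplus\cdots\oplus M_{k_r},$ and
\[N=\sum_{i=1}^rk_i^2,\qquad k=\max_ik_i,\qquad D=\sum_{i\neq j}k_i^2k_j^2=N^2-\sum_{i=1}^rk_i^4.\]
Let $\Lambda_i=\{(i,p,q):1\leq p,q\leq k_i\}$ and $\Lambda=\bigcup_i\Lambda_i.$ For $\lambda=(i,p,q),$ let $e_\lambda$ be the matrix unit $e_{pq}$ of the $i$-th summand. Put
\[\Gamma=\bigcup_{i\neq j}\Lambda_j\times\Lambda_i.\]
We write $\mathbb E$ for integration with respect to the Haar probability measure on the unitary group of $\A.$ On this group, define the functions
\[\zeta_\lambda(x)=\sqrt{k_i}\,x^i_{pq},\qquad x=(x^1,\ldots,x^r),\quad\lambda=(i,p,q).\]
The upper bound is derived from the next three lemmas. The first is the usual row--column form of the Cauchy--Schwarz inequality.

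\begin{lemm}\label{RowColumn}
Let $F_t\in\mathcal B(\h)$ and $G_t\in\mathcal B(\K)$ be finite families, and let $\eta\in\h\otimes\K.$ Then
\[\Big\|\sum_t(F_t\otimes G_t)\eta\Big\|^2\leq\Big\|\sum_tG_tG_t^*\Big\|\sum_t\|(F_t\otimes I)\eta\|^2.\]
\end{lemm}
\begin{proof}
Apply the row operator with entries $I\otimes G_t$ to the column vector with entries $(F_t\otimes I)\eta.$ The square of the norm of this row is $\|\sum_tG_tG_t^*\|.$
\end{proof}

\begin{lemm}\label{Orthogonality}
Each of the families $\{\zeta_\lambda:\lambda\in\Lambda\}$ and $\{\overline{\zeta_\mu}\zeta_\lambda:(\mu,\lambda)\in\Gamma\}$ is orthonormal. The second family is orthogonal to the constants, and to every $\overline{\zeta_\mu}\zeta_\lambda$ with $(\mu,\lambda)\notin\Gamma.$
\end{lemm}
\begin{proof}
For $w\in\T^r,$ the substitution $x\mapsto(w_1x^1,\ldots,w_rx^r)$ preserves the Haar measure. If $\lambda\in\Lambda_i$ and $\mu\in\Lambda_j,$ it multiplies $\zeta_\lambda$ by $w_i$ and $\overline{\zeta_\mu}\zeta_\lambda$ by $\overline{w_j}w_i.$ Functions which are multiplied by distinct characters of $\T^r$ are orthogonal. The characters $w_i$ are pairwise distinct. So are the characters $\overline{w_j}w_i$ with $i\neq j,$ and none of these is trivial. The constants, and the products $\overline{\zeta_\mu}\zeta_\lambda$ with $(\mu,\lambda)\notin\Gamma,$ belong to the trivial character.

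It remains to compare functions belonging to the same character. The Schur orthogonality relations give $\mathbb E\,\zeta_\lambda\overline{\zeta_{\lambda'}}=\delta_{\lambda\lambda'}$ for $\lambda,\lambda'\in\Lambda_i.$ If also $\mu,\mu'\in\Lambda_j$ with $j\neq i,$ the independence of $x^i$ and $x^j$ gives
\[\mathbb E\,\big(\overline{\zeta_\mu}\zeta_\lambda\big)\big(\zeta_{\mu'}\overline{\zeta_{\lambda'}}\big)=\mathbb E\,\overline{\zeta_\mu}\zeta_{\mu'}\cdot\mathbb E\,\zeta_\lambda\overline{\zeta_{\lambda'}}=\delta_{\mu\mu'}\delta_{\lambda\lambda'}.\qedhere\]
\end{proof}

\begin{lemm}[Variance Lemma]\label{Variance}
Let $A_\lambda,$ $\lambda\in\Lambda,$ be operators on a Hilbert space such that $A(x)=\sum_\lambda\zeta_\lambda(x)A_\lambda$ is a contraction for every unitary $x\in\A.$ For a unit vector $\eta,$ put $s=\sum_\lambda\|A_\lambda\eta\|^2.$ Then
\[\Big(s-\frac12\Big)^2+\sum_{(\mu,\lambda)\in\Gamma}\|A_\mu^*A_\lambda\eta\|^2\leq\frac14.\]
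\end{lemm}
\begin{proof}
Consider the vector valued function
\[v(x)=A(x)^*A(x)\eta-\frac12\eta=\sum_{\mu,\lambda\in\Lambda}\overline{\zeta_\mu(x)}\zeta_\lambda(x)A_\mu^*A_\lambda\eta-\frac12\eta.\]
Since $0\leq A(x)^*A(x)\leq I,$ we have $\|v(x)\|\leq1/2$ for all $x.$ By Lemma \ref{Orthogonality}, for $(\mu,\lambda)\in\Gamma$ the Fourier coefficient of $v$ with respect to $\overline{\zeta_\mu}\zeta_\lambda$ is $A_\mu^*A_\lambda\eta.$ The Bessel inequality therefore gives
\[\|\mathbb Ev\|^2+\sum_{(\mu,\lambda)\in\Gamma}\|A_\mu^*A_\lambda\eta\|^2\leq\mathbb E\|v\|^2\leq\frac14.\]
By the same lemma, $\mathbb Ev=\sum_\lambda A_\lambda^*A_\lambda\eta-\eta/2.$ Hence $\|\mathbb Ev\|\geq|\langle\mathbb Ev,\eta\rangle|=|s-1/2|.$
\end{proof}

For the lower bound, we need the following matrices.

\begin{defi}[Clifford Matrices]
Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right).$ For $1\leq i\leq r,$ set
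\[\gamma_i=\sigma_3^{\otimes(i-1)}\otimes\sigma_1\otimes I_2^{\otimes(r-i)}.\]
These matrices are real and symmetric, and $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I.$
\end{defi}

We can now prove the main theorem. We shall use twice the fact that every contraction in a finite dimensional $C^*$-algebra is the average of two unitaries, which follows from the singular value decomposition.

\begin{thm}\label{MainTheorem}
For every finite dimensional $C^*$-algebra $\A,$
\[\frac N2\leq\beta(\A)^2\leq\frac{k^2+\sqrt{k^4+D}}{2}\leq\frac{N+k^2}{2}.\]
\end{thm}
\begin{proof}
The last inequality holds because $k^4+D\leq N^2.$

We turn to the middle inequality. Let $\phi:\A\to\mathcal B(\h)$ be contractive. It suffices to estimate the norm of $S=(\phi\otimes\mathrm{id})(W),$ where $W=\sum_\lambda e_\lambda\otimes W_\lambda$ is a unitary in $\A\otimes M_m.$ For $\lambda\in\Lambda_i,$ put
\[A_\lambda=k_i^{-1/2}\phi(e_\lambda),\qquad B_\lambda=k_i^{1/2}W_\lambda.\]
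Then $\phi(x)=\sum_\lambda\zeta_\lambda(x)A_\lambda$ for unitary $x,$ and $S=\sum_iS_i$ with $S_i=\sum_{\lambda\in\Lambda_i}A_\lambda\otimes B_\lambda.$ The $i$-th summand of $W$ is a unitary $k_i\times k_i$ block matrix. So the sum of $W_\lambda W_\lambda^*$ along each of its rows is $I,$ and so is the sum of $W_\lambda^*W_\lambda$ along each of its columns. Consequently,
\begin{equation}\label{Blocks}
\sum_{\lambda\in\Lambda_i}B_\lambda B_\lambda^*=\sum_{\lambda\in\Lambda_i}B_\lambda^*B_\lambda=k_i^2I.
\end{equation}
Fix a unit vector $\eta\in\h\otimes\C^m,$ and put
\[s=\sum_{\lambda\in\Lambda}\|(A_\lambda\otimes I)\eta\|^2,\qquad y=\Big(\sum_{(\mu,\lambda)\in\Gamma}\|(A_\mu^*A_\lambda\otimes I)\eta\|^2\Big)^{1/2}.\]
Lemma \ref{Variance}, applied to the operators $A_\lambda\otimes I,$ gives
\begin{equation}\label{Disc}
(s-1/2)^2+y^2\leq1/4.
\end{equation}
We estimate the two terms in
\[\|S\eta\|^2=\sum_i\|S_i\eta\|^2+\Big\langle\sum_{i\neq j}S_j^*S_i\eta,\eta\Big\rangle\]
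separately. By Lemma \ref{RowColumn} and \eqref{Blocks}, the first term is at most $k^2s.$ For the second, note that
\[\sum_{i\neq j}S_j^*S_i=\sum_{(\mu,\lambda)\in\Gamma}A_\mu^*A_\lambda\otimes B_\mu^*B_\lambda.\]
Summing first over $\lambda$ and then over $\mu,$ we obtain from \eqref{Blocks}
\[\sum_{(\mu,\lambda)\in\Gamma}B_\mu^*B_\lambda B_\lambda^*B_\mu=\sum_{i\neq j}k_i^2k_j^2\,I=D\,I.\]
So, by Lemma \ref{RowColumn}, the second term is at most $\sqrt D\,y.$ The Cauchy--Schwarz inequality in $\mathbb R^2$ and \eqref{Disc} now yield
\[\|S\eta\|^2\leq\frac{k^2}2+k^2\Big(s-\frac12\Big)+\sqrt D\,y\leq\frac{k^2}2+\frac{\sqrt{k^4+D}}2.\]

It remains to prove the first inequality. Let $\pi_i$ be the embedding of $M_{k_i}$ as the $i$-th factor of $M_{k_1}\otimes\cdots\otimes M_{k_r},$ and let $m=2^rk_1\cdots k_r.$ Define $\phi:\A\to M_m$ by
\[\phi(x)=\sum_{i=1}^rk_i\,\gamma_i\otimes\pi_i\big((x^i)^{\rm t}\big),\]
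where ${\rm t}$ denotes the transpose. If $x$ is unitary, the matrices $V_i=\pi_i((x^i)^{\rm t})$ are commuting unitaries. Therefore
\[\phi(x)^*\phi(x)+\phi(x)\phi(x)^*=\sum_{i,j}k_ik_j(\gamma_i\gamma_j+\gamma_j\gamma_i)\otimes V_i^*V_j=2N\,I.\]
This shows that $\|\phi\|\leq\sqrt{2N}.$

For $\lambda=(i,p,q),$ let $W_\lambda=\gamma_i\otimes\pi_i(e_{qp}),$ so that $\phi(e_\lambda)=k_iW_\lambda.$ The element $W=\sum_\lambda e_\lambda\otimes W_\lambda$ is unitary. Indeed, up to the order of the factors, its $i$-th summand is the tensor product of $\gamma_i,$ the flip on $\C^{k_i}\otimes\C^{k_i},$ and an identity matrix. Let $\Omega=m^{-1/2}\sum_{a=1}^mf_a\otimes f_a,$ where $(f_a)$ is the standard basis of $\C^m.$ Since $W_\lambda$ is real, for $\lambda\in\Lambda_i$ we have
\[\langle(W_\lambda\otimes W_\lambda)\Omega,\Omega\rangle=\frac1m\operatorname{tr}(W_\lambda^{\rm t}W_\lambda)=\frac1{k_i}.\]
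As $\Lambda_i$ has $k_i^2$ elements, it follows that $\langle(\phi\otimes\mathrm{id})(W)\Omega,\Omega\rangle=N.$ Hence $\|\phi\|_{\cb}/\|\phi\|\geq N/\sqrt{2N}=\sqrt{N/2}.$
\end{proof}

For $\A=M_k,$ the upper bound reads $\beta(M_k)\leq k,$ and the transpose map attains it \cite{Tom}. So the term $k^2$ in Theorem \ref{MainTheorem} cannot be dropped. At the other extreme, we obtain the asymptotic value of the Paulsen constant.

\begin{coro}\label{Asymptotics}
The inequality \eqref{New} holds. For every $n\geq2,$
\[0\leq\alpha_n^2-\frac n2<\frac13\qquad\text{and}\qquad0\leq\alpha_n-\sqrt{\frac n2}<\frac1{3\sqrt{2n}}.\]
In particular, $\lim_{n\to\infty}\alpha_n/\sqrt n=1/\sqrt2.$
\end{coro}
\begin{proof}
For $\A=\ell^\infty(n),$ we have $N=n,$ $k=1$ and $D=n^2-n.$ So Theorem \ref{MainTheorem} gives \eqref{New}, as well as $\alpha_n^2\geq n/2.$ If $n\geq3,$ then $n^2-n+1<(n-1/3)^2,$ whence $\alpha_n^2<n/2+1/3.$ For $n=2,$ we have $\alpha_2=1$ by \eqref{Paulsen}. The second estimate follows on dividing by $\alpha_n+\sqrt{n/2}\geq\sqrt{2n}.$
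\end{proof}

\begin{rema}
The factor $1/\sqrt2$ is a feature of the complex field. Suppose that $\T^n$ is replaced by $\{-1,1\}^n$ in \eqref{alpha}. Averaging over the signs and using Lemma \ref{RowColumn}, we see that the best constant is then at most $\sqrt n.$ The choice $A_j=B_j=\gamma_j$ shows that it equals $\sqrt n.$ The step of our proof which fails for signs is Lemma \ref{Orthogonality}: the functions $\overline{z_j}z_i$ and $\overline{z_i}z_j$ are orthogonal on the torus, but coincide on the cube.
\end{rema}

\section{Parrott type examples and the constant $\alpha_3$}\label{Examples}
In this section, we interpret Corollary \ref{Asymptotics} in terms of commuting contractions. We then show that the Clifford matrices are not extremal for $n=3.$

\begin{defi}[Parrott Operator]
For $B\in\mathcal B(\h),$ the Parrott operator $T_B$ on $\h\oplus\h$ is
\[T_B=\begin{pmatrix}0&0\\B&0\end{pmatrix}.\]
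\end{defi}

We have $\|T_B\|=\|B\|,$ and the product of any two Parrott operators is zero. Thus arbitrary contractions $B_1,\ldots,B_n$ give commuting contractions $T_{B_1},\ldots,T_{B_n}.$ The passage between these tuples and linear maps, used in the next two proofs, is the one studied in \cite{Parrott,P92}. The new ingredient is the value of the constant.

Let $C_1^{\cb}(n)$ be the least constant $C$ such that
\[\Big\|A_0\otimes I+\sum_{j=1}^nA_j\otimes T_j\Big\|\leq C\sup_{z\in\T^n}\Big\|A_0+\sum_{j=1}^nz_jA_j\Big\|\]
for all square matrices $A_0,\ldots,A_n$ of a common size and all commuting contractions $T_1,\ldots,T_n.$

\begin{coro}
For $n\geq2,$ we have $\dfrac n2\leq C_1^{\cb}(n)^2<\dfrac n2+\dfrac56.$
\end{coro}
\begin{proof}
Taking $A_0=0$ and $T_j=T_{B_j}$ gives $\alpha_n\leq C_1^{\cb}(n).$ The supremum on the right above does not change if $A_0$ is multiplied by a further variable $z_0\in\T.$ Hence \eqref{alpha}, applied to the $n+1$ contractions $I,T_1,\ldots,T_n,$ gives $C_1^{\cb}(n)\leq\alpha_{n+1}.$ Now use Corollary \ref{Asymptotics}.
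\end{proof}

Recall that a commuting tuple $\boldsymbol T$ has a commuting unitary dilation if there are commuting unitaries $\boldsymbol U=(U_1,\ldots,U_n)$ and an isometry $J$ such that $p(\boldsymbol T)=J^*p(\boldsymbol U)J$ for every polynomial $p.$

\begin{coro}
Let $\rho_n$ be the supremum of the numbers $\rho$ such that $(T_{B_1},\ldots,T_{B_n})$ has a commuting unitary dilation whenever $\max_j\|B_j\|\leq\rho.$ Then
\[\rho_n=1/\alpha_n=\sqrt{2/n}+O(n^{-3/2}).\]
\end{coro}
\begin{proof}
If the dilation exists, the spectral theorem gives
\[\Big\|\sum_jA_j\otimes B_j\Big\|=\Big\|\sum_jA_j\otimes T_{B_j}\Big\|\leq\sup_{z\in\T^n}\Big\|\sum_jz_jA_j\Big\|\]
for all matrices $A_j.$ Hence $\rho_n\leq1/\alpha_n.$

Conversely, suppose that $\max_j\|B_j\|\leq1/\alpha_n.$ By \eqref{alpha}, the map $z_j\mapsto B_j$ is completely contractive on the span of the coordinate functions in $C(\T^n).$ Every completely contractive map from a subspace of a unital $C^*$-algebra into $\mathcal B(\h)$ has the form $f\mapsto V^*\pi(f)W,$ where $\pi$ is a unital $*$-representation on a Hilbert space $\K$ and $V,W:\h\to\K$ are contractions \cite[Theorems 8.2 and 8.4]{PBook}. On $\K'=\K\oplus\h\oplus\h,$ consider the commuting unitaries $R_j=\pi(z_j)\oplus I\oplus I.$ Define isometries from $\h$ into $\K'$ by
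\[W'h=\big(Wh,(I-W^*W)^{1/2}h,0\big),\qquad V'h=\big(Vh,0,(I-V^*V)^{1/2}h\big).\]
Then $B_j=V'^*R_jW'.$ Let $\Sigma$ be the shift $\delta_l\mapsto\delta_{l+1}$ on $\ell^2(\mathbb Z).$ Put $U_j=R_j\otimes\Sigma$ and
\[J(h_0,h_1)=W'h_0\otimes\delta_0+V'h_1\otimes\delta_1.\]
The map $J$ is an isometry, $J^*U_jJ=T_{B_j},$ and $J^*p(\boldsymbol U)J=0$ for every monomial $p$ of degree at least two. Thus $\boldsymbol U$ is a commuting unitary dilation. The asymptotic formula follows from Corollary \ref{Asymptotics}.
\end{proof}

\subsection{Non-extremal behaviour of the Clifford matrices}
The equality $\alpha_n=\sqrt{n/2}$ holds for $n=2,$ and its two sides differ by $o(1)$ as $n\to\infty.$ We now show that it fails for $n=3.$ We replace anticommuting unitaries by unitaries which commute up to a root of unity close to $-1.$ Unitaries commuting up to a scalar were used for a different dilation constant by Gerhold and Shalit \cite{GS}; see also \cite{Thompson}.

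Let $\omega=e^{8\pi i/9},$ a primitive ninth root of unity. Let $(f_l)$ be the standard basis of $\C^9,$ indexed modulo $9.$ Define the unitaries $Zf_l=\omega^lf_l$ and $Xf_l=f_{l+1},$ so that $ZX=\omega XZ.$ For $u,v\in\T,$ put
\[S(u,v)=I+uZ+vX,\qquad F(u,v)=\det\big(6I-S(u,v)^*S(u,v)\big).\]
The following lemma is an instance of a relation of Chambers \cite{Chambers} from the theory of magnetic lattice operators. We include its proof.

\begin{lemm}\label{Chambers}
There is a real constant $c$ such that
\[F(u,v)=c-2\,\Re\big(u^9+v^9+u^9\overline v^{\,9}\big).\]
In particular, $F(u,v)\geq F(-1,1)-8$ on $\T^2.$
\end{lemm}
\begin{proof}
The entries of $6I-S^*S$ are linear combinations of $1,$ $u^{\pm1},$ $v^{\pm1}$ and $(u\overline v)^{\pm1}.$ Hence $F$ is a linear combination of monomials $u^av^b$ with $\max\{|a|,|b|,|a+b|\}\leq9.$ Conjugation by $X$ and by $Z$ shows that $F$ does not change when $u$ or $v$ is multiplied by $\omega.$ So only exponents with $a,b\in9\mathbb Z$ occur. Apart from $(0,0),$ these are the six vertices $\pm(9,0),$ $\pm(0,9)$ and $\pm(9,-9)$ of the hexagon above.

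A vertex monomial can arise only by choosing the same extreme monomial in each of the nine rows. The coefficients of $u^9,$ $v^9$ and $u^9\overline v^{\,9}$ are therefore $\det(-Z),$ $\det(-X)$ and $\det(-X^*Z).$ Each equals $-1,$ since $\det Z=\det X=1.$ As $F$ is real valued, the formula follows. Finally, $F\geq c-6$ and $F(-1,1)=c+2.$
\end{proof}

\begin{lemm}\label{BasePoint}
We have $\|S(-1,1)\|<\sqrt6$ and $F(-1,1)>9.$
\end{lemm}
\begin{proof}
Write $S=S(-1,1),$ so that $Sf_l=(1-\omega^l)f_l+f_{l+1}.$ The diagonal entry with $l=0$ vanishes. Hence the graph of the Hermitian matrix $\left(\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\right)$ is a path on $18$ vertices. Order the basis along this path and multiply its vectors by suitable unimodular scalars. The matrix then becomes the real symmetric tridiagonal matrix $L$ with zero diagonal and with off-diagonal entries
\[1,\ \sqrt{d_1},\ 1,\ \sqrt{d_2},\ \ldots,\ 1,\ \sqrt{d_8},\ 1,\qquad d_l=|1-\omega^l|^2.\]
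The largest eigenvalue of $L$ is $\|S\|,$ and $\det(\sqrt6I-L)=F(-1,1).$

Let $t=2\cos(\pi/9)=1.879385\ldots,$ which satisfies $t^3=3t+1.$ Then
\[d_1=2+t,\qquad d_2=4-t^2,\qquad d_3=3,\qquad d_4=t^2-t,\qquad d_{9-l}=d_l.\]
Denote the leading principal minors of $\sqrt6I-L$ of orders $2l-1$ and $2l$ by $\sqrt6\,a_l$ and $b_l$ respectively. The three-term recurrence for tridiagonal determinants reads
\[a_1=b_0=1,\qquad b_l=6a_l-b_{l-1},\qquad a_{l+1}=b_l-d_la_l.\]
It gives the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
$l$ & $a_l$ & $b_l$\\
\hline
$1$ & $1$ & $5$\\
\hline
$2$ & $3-t=1.120\ldots$ & $13-6t=1.723\ldots$\\
\hline
$3$ & $3t^2-5t=1.199\ldots$ & $18t^2-24t-13=5.472\ldots$\\
\hline
$4$ & $9t^2-9t-13=1.874\ldots$ & $36t^2-30t-65=5.773\ldots$\\
\hline
$5$ & $13t^2+2t-47=2.675\ldots$ & \\
\hline
\end{tabular}
\end{center}
In particular,
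\begin{equation}\label{Numerical}
6a_5^2-b_4^2>6(2.67)^2-(5.78)^2>9.
\end{equation}
The matrix $L$ commutes with the reversal of the $18$ coordinates, and its middle off-diagonal entry is $1.$ On the symmetric and on the antisymmetric vectors, $\sqrt6I-L$ is therefore represented by its upper left $9\times9$ corner, with the last diagonal entry replaced by $\sqrt6-1$ and by $\sqrt6+1$ respectively. The first eight leading minors of these two matrices are positive by the table. Their determinants are $\sqrt6\,a_5\mp b_4,$ which are positive by \eqref{Numerical}. Thus $\sqrt6I-L$ is positive definite, and its determinant is $6a_5^2-b_4^2>9.$
\end{proof}

\begin{thm}
$\dfrac32<\alpha_3^2\leq\dfrac{1+\sqrt7}{2}.$
\end{thm}
\begin{proof}
The upper bound is \eqref{New}. By Lemma \ref{Chambers} and Lemma \ref{BasePoint}, $F>1$ on $\T^2.$ So the Hermitian matrix $6I-S(u,v)^*S(u,v)$ is never singular. It is positive definite at $(-1,1),$ and hence on the whole connected set $\T^2.$ By compactness,
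\[\kappa:=\sup_{z\in\T^3}\|z_1I+z_2Z+z_3X\|=\max_{u,v\in\T}\|S(u,v)\|<\sqrt6.\]
On the other hand, the vector $\sum_lf_l\otimes f_l$ is fixed by $U\otimes\overline U$ for every unitary $U\in M_9.$ Therefore
\[\|I\otimes I+Z\otimes\overline Z+X\otimes\overline X\|=3.\]
It follows from \eqref{alpha} that $\alpha_3\geq3/\kappa>\sqrt{3/2}.$
\end{proof}

\end{document}
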